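# A short proof, and a correction, of the Beltiţă–Neeb Schur–Weyl theorem for C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an irreducible representation of a unital C\*-algebra $A$, Beltiţă and Neeb attached irreducible representations of the unitary group $U(A)$, indexed by highest weights. They proved that the extreme points of each norm-closed momentum set form one coadjoint orbit, so that these sets distinguish the representations. We give a short proof whose only C\*-algebraic input is Kadison's transitivity theorem. It rests on one observation: every point of the norm-closed momentum set is a countable convex combination of points of the orbit. One further equality in their theorem, about the weak-\* closed momentum set, is false in general. We determine exactly when it holds.

## 1. Results and previous work

### Notation

Let $A$ be a unital C\*-algebra and $\pi$ an irreducible representation of $A$ on an infinite-dimensional Hilbert space $H$. No separability is assumed. Fix an orthonormal basis $(e_j)_{j\in J}$ and put $E_{jk}=\langle\cdot,e_k\rangle e_j$. Let $W$ be the group of finitary permutations of $J$.

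For a finitely supported $\lambda:J\to\mathbb Z$, put
$$D=D_\lambda=\sum_j\lambda_jE_{jj},\qquad O_\lambda=\{uDu^*:u\in U(H)\},$$
and write $r=\operatorname{rank}D$, $n=\operatorname{tr}D_+$, $m=\operatorname{tr}D_-$. Let $(\rho_\lambda,H_\lambda)$ be the unitary representation of $U(H)$ with highest weight $\lambda$ and unit highest weight vector $v_\lambda$. It is constructed in Section 3. The representation under study is
$$\pi_\lambda=\rho_\lambda\circ\pi|_{U(A)}.$$

Identify the Lie algebra of $U(A)$ with the self-adjoint part $A_{sa}$ by $a\mapsto ia$. The *momentum map* sends a unit vector $v\in H_\lambda$ to the functional
$$\Phi(v)(a)=-i\,\tfrac{d}{dt}\big|_{t=0}\langle\pi_\lambda(e^{ita})v,v\rangle,\qquad a\in A_{sa}.$$
The *momentum sets* $I^{\mathbf n}_\lambda\subseteq I_\lambda\subseteq A_{sa}'$ are the norm-closed and the weak-\* closed convex hulls of its image.

Let $\mathcal T$ be the real Banach space of self-adjoint trace-class operators on $H$, and define
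$$\iota:\mathcal T\to A_{sa}',\qquad \iota(X)(a)=\operatorname{tr}(X\pi(a)).$$
Put $\psi_\lambda=\iota(D_\lambda)$, and let $\Omega_\lambda$ be its coadjoint $U(A)$-orbit.

For a bounded subset $B$ of a Banach space, $\operatorname{conv}_\infty B$ is the set of finite or countable sums $\sum p_ib_i$ with $b_i\in B$, $p_i>0$ and $\sum p_i=1$.

### Statements

**Theorem A.**

1. The group $\pi(U(A))$ acts transitively on $O_\lambda$. Moreover $\Phi(v_\lambda)=\psi_\lambda$ and $I_\lambda=\overline{\operatorname{conv}}^{\,w^*}\Omega_\lambda$.
2. The orbit $\Omega_\lambda$ is norm closed and lies in the sphere of radius $\|\lambda\|_1$ about $0$. Moreover
$$I^{\mathbf n}_\lambda=\operatorname{conv}_\infty\Omega_\lambda,\qquad \operatorname{Ext}I^{\mathbf n}_\lambda=\Omega_\lambda .$$
3. Each $\pi_\lambda$ is norm continuous and irreducible, and
$$I^{\mathbf n}_\lambda=I^{\mathbf n}_\mu\iff\Omega_\lambda=\Omega_\mu\iff W\lambda=W\mu\iff\pi_\lambda\cong\pi_\mu .$$

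This is the main result of Beltiţă and Neeb [BN, Theorems 3.4 and 3.5], with two differences. We have added the formula $I^{\mathbf n}_\lambda=\operatorname{conv}_\infty\Omega_\lambda$. We have also set aside one assertion of their Theorem 3.5(ii), namely
$$I^{\mathbf n}_\lambda\cap\operatorname{Ext}I_\lambda=\Omega_\lambda.\tag{E}$$
This assertion is not always true, and the next theorem proves it in every case where it is. Recall that $\pi(A)$ either contains the compact operators $K(H)$ or meets them only in $0$ [Mu, Theorem 2.4.9].

**Theorem B.**

1. If $K(H)\subseteq\pi(A)$, then (E) holds for every $\lambda$.
2. Suppose $K(H)\cap\pi(A)=0$, and let $S$ be the set of states of $A$ that vanish on $\ker\pi$. Then $I_\lambda=nS-mS$. If $\lambda$ has at most one positive entry and at most one negative entry, then (E) holds. Otherwise $I^{\mathbf n}_\lambda\cap\operatorname{Ext}I_\lambda=\emptyset$.

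For example, (E) fails when $A$ is the CAR algebra and $H_\lambda=\Lambda^2H$. The argument in [BN] transfers (E) from the group $U_\infty(H)=U(H)\cap(1+K(H))$ by means of $\iota$. That map identifies the norm-closed momentum sets, but not in general the weak-\* closed ones. All our references to [BN] are to the arXiv version; we have not compared the journal text.

### Previous work and what is new

The representations $\rho_\lambda$ were classified by Kirillov [Ki] and, on arbitrary Hilbert spaces, by Neeb [Ne1]. Momentum sets of $\pi$ itself were studied in [Ne2, Section 7]. To our knowledge, the only earlier proof of the general theorem is that of [BN]. The sequel [BN2] extends the theory in other directions.

Besides Kadison's theorem and highest weight theory, the proof in [BN] uses:

- a holomorphic realization on flag manifolds, together with [Ne2, Theorem 5.11], to compute $I_\lambda$;
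- A. Neumann's infinite-dimensional Schur–Horn theory [Neu];
- an appendix of five lemmas and a proposition, which classifies the extreme points of the weak-\* closed convex hull of $W\lambda$ in order to find those of the norm-closed hull;
- a result of Voiculescu, to show that the orbit is closed;
- Kaplansky's density theorem, to pass from $B(H)$ to $A$.

Our proof of Theorem A, in Sections 2–4, uses none of these five ingredients and no classification theorem. The new step is identity (1) below. It gives an exact decomposition where the earlier proof has an approximation. The convex hull, its extreme points and the closedness of the orbit can then be read off together. Theorem B, proved in Section 5, also appears to be new.

Descriptions of closed convex hulls of orbits by majorization are known: see Rado [Ra], Hiai and Nakamura [HN], and Neumann [Neu]. Loreaux and Patnaik [LP1, LP2] study the corresponding sets and their extreme points for general self-adjoint trace-class operators on separable spaces. We assume none of these results. The exterior-power model in Section 3 is the classical Cartan product. The use of the Hilbert–Schmidt norm comes from [BN, Remark 2.7].

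For completeness, Section 6 proves the two other statements in the abstract of [BN]: the decomposition of mixed tensor powers and the holomorphic realization.

## 2. A lemma on sequences

For $x\in\ell^1(J,\mathbb R)$ and $F\subseteq J$, write $x(F)=\sum_{j\in F}x_j$. Put
$$s_k(x)=\sup\{x(F):|F|\le k\},$$
which is the sum of the $k$ largest entries of $x_+$. Write $x\prec\lambda$ if $x(J)=\lambda(J)$ and $s_k(\pm x)\le s_k(\pm\lambda)$ for all $k$.

**Lemma 1.** *If $x\prec\lambda$, then $x\in\operatorname{conv}_\infty(W\lambda)$.*

*Proof.* If $\lambda=0$ then $x=0$, so assume $r\ge1$.

*Reduction to finite support.* Suppose $x$ has infinitely many positive entries. Choose a set $L$ consisting of all but finitely many of their positions, such that $c=x(L)$ is smaller than the $r$-th largest entry of $x$. For $j\in L$, move all the mass in $L$ to the position $j$:
$$x^{(j)}=x\,1_{J\setminus L}+c\,1_{\{j\}}.$$
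Then
$$x=\sum_{j\in L}\frac{x_j}{c}\,x^{(j)}.\tag{1}$$
Each $x^{(j)}$ has the same sum, the same negative part and the same $r$ largest entries as $x$. For $k>r$ we have
$$s_k(x^{(j)})\le x_+(J)=\sup_l s_l(x)\le\lambda_+(J)=s_k(\lambda).$$
Thus $x^{(j)}\prec\lambda$, and $x^{(j)}$ has finitely many positive entries. The same operation applies to the negative entries and leaves the positive part unchanged. It therefore suffices to treat finitely supported $x$.

*Finite support* (Rado's theorem). Let $N$ be a finite set containing the supports of $x$ and $\lambda$, and let $h\in\mathbb R^N$. Label $N$ as $\{1,\dots,d\}$ so that $h_1\ge\dots\ge h_d$. Let $\mu\in W\lambda$ be the nonincreasing rearrangement of $\lambda$ on $N$.

For every $k<d$ we have $\sum_{j\le k}x_j\le\sum_{j\le k}\mu_j$. If $\mu_k\ge0$, this holds because the right side is $s_k(\lambda)$. If $\mu_k<0$, add $x(J)=\mu(J)$ to the inequality
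$$-\sum_{j>k}x_j\le s_{d-k}(-\lambda)=-\sum_{j>k}\mu_j.$$
Summation by parts now gives
$$\sum_jh_j(\mu_j-x_j)=\sum_{k<d}(h_k-h_{k+1})\sum_{j\le k}(\mu_j-x_j)\ge0 .$$
So no linear functional strictly separates $x$ from the finitely many rearrangements of $\lambda$ on $N$. Hence $x$ lies in their convex hull. ∎

## 3. The full unitary group

### The representation

For integers $t\ge1$ put $F_t=\{j:\lambda_j\ge t\}$ and $G_t=\{j:\lambda_j\le-t\}$. Counting the boxes of the Young diagrams of $\lambda_\pm$ by columns gives
$$\lambda=\sum_t(1_{F_t}-1_{G_t}),\qquad s_k(\lambda)=\sum_t\min(k,|F_t|),\qquad s_k(-\lambda)=\sum_t\min(k,|G_t|).\tag{2}$$

For finite $F\subseteq J$, let $e_F\in\Lambda^{|F|}H$ be the normalized wedge of the $e_j$, $j\in F$, in some fixed order. Let $\overline H\cong H^*$ be the conjugate space. Define
$$V=\bigotimes_t\Lambda^{|F_t|}H\otimes\bigotimes_t\Lambda^{|G_t|}\overline H\ \subseteq\ H^{\otimes n}\otimes\overline H^{\otimes m},
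\qquad v_\lambda=\bigotimes_te_{F_t}\otimes\bigotimes_t\overline{e_{G_t}}.$$
Only finitely many factors differ from $\mathbb C$. The natural representation $\rho$ of $U(H)$ on tensors is continuous for the norm topologies and also for the strong operator topologies. Let $H_\lambda$ be the closed span of $\rho(U(H))v_\lambda$, and let $\rho_\lambda$ be the restriction of $\rho$ to $H_\lambda$.

For $a\in B(H)$, the complexified derivative $\rho'(a)$ is a sum of $n+m$ terms: $a$ acting on one factor $H$, or minus its transpose acting on one factor $\overline H$. Since a wedge with a repeated factor vanishes,
$$\rho'(E_{jj})v_\lambda=\lambda_jv_\lambda,\qquad\rho'(E_{jk})v_\lambda=0\quad(j\ne k,\ \lambda_j\ge\lambda_k).\tag{3}$$
These are the defining relations of the highest weight representation, so $\rho_\lambda$ is the representation used in [BN]. The standard uniqueness argument is recalled in Section 6.

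We use the following fact twice. If a self-adjoint $a$ has an orthonormal eigenbasis, then the wedges of basis vectors form an eigenbasis for its action on $\Lambda^cH$. The eigenvalue of a wedge is the sum of the eigenvalues of its $c$ factors. On $\Lambda^c\overline H$ the signs are reversed.

**Lemma 2.** *The representation $\rho_\lambda$ is irreducible.*

*Proof.* Among sets of size $|F_t|$, only $F_t$ maximizes $\lambda(F)$. Among sets of size $|G_t|$, only $G_t$ maximizes $-\lambda(F)$. Hence $\mathbb Cv_\lambda$ is the top eigenspace of $\rho'(D)$ on $V$. An operator commuting with $\rho_\lambda$ therefore multiplies the cyclic vector $v_\lambda$ by a scalar, and so is itself scalar. ∎

### Its momentum set

For a unit vector $v\in H_\lambda$, the functional $a\mapsto\langle\rho'(a)v,v\rangle$ is a sum of $n$ normal states of $B(H)$ minus a sum of $m$ normal states. So there is a unique $X_v\in\mathcal T$ with
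$$\langle\rho'(a)v,v\rangle=\operatorname{tr}(X_va)\qquad(a\in B(H)).$$
Clearly $\operatorname{tr}X_v=n-m$ and $X_{\rho(u)v}=uX_vu^*$. The expectation of the action of $a$ in $e_F$ is $\sum_{j\in F}\langle ae_j,e_j\rangle$, so (2) gives $X_{v_\lambda}=D$.

Let $C_\lambda$ be the set of $X\in\mathcal T$ such that $\operatorname{tr}X=n-m$ and
$$-s_k(-\lambda)\le\operatorname{tr}(XP)\le s_k(\lambda)$$
for every $k$ and every orthogonal projection $P$ of rank $k$. This set is closed and convex.

**Proposition 3.** *We have*
$$\overline{\operatorname{conv}}\{X_v:v\in H_\lambda,\ \|v\|=1\}=C_\lambda=\operatorname{conv}_\infty O_\lambda .$$
*The orbit $O_\lambda$ is closed in $\mathcal T$ and equals $\operatorname{Ext}C_\lambda$.*

*Proof.* A projection of rank $k$ acts on $\Lambda^cH$ with eigenvalues between $0$ and $\min(k,c)$. By (2), every $X_v$ lies in $C_\lambda$. Thus $O_\lambda\subseteq\{X_v\}\subseteq C_\lambda$.

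Conversely, let $X\in C_\lambda$. By the spectral theorem, $X=u\big(\sum_jx_jE_{jj}\big)u^*$ with $u\in U(H)$ and $x\in\ell^1(J,\mathbb R)$. Testing against the projections $u\big(\sum_{j\in F}E_{jj}\big)u^*$, for finite $F$, shows that $x\prec\lambda$. By Lemma 1,
$$X=\sum_ip_iY_i,\qquad Y_i\in O_\lambda,\quad p_i>0,\quad\sum_ip_i=1.\tag{4}$$
Since $C_\lambda$ is closed and convex, this proves the first assertion.

In (4), either $p_1=1$, or $X=p_1Y_1+(1-p_1)X'$ with $X'\in C_\lambda$. So if $X$ is extreme, then $X=Y_1\in O_\lambda$.

Finally, expanding squares in the Hilbert–Schmidt norm gives
$$\|D\|_2^2-\|X\|_2^2=\sum_ip_i\|Y_i-X\|_2^2 .$$
Thus $C_\lambda$ lies in the Hilbert–Schmidt ball of radius $\|D\|_2$ and meets its boundary sphere exactly in $O_\lambda$. It follows that $O_\lambda$ is closed in $\mathcal T$. As the ball is strictly convex, every point of $O_\lambda$ is extreme in $C_\lambda$. ∎

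## 4. Proof of Theorem A

We use the unitary form of **Kadison's transitivity theorem** [Di, Theorem 2.8.3(iii)]:

> If $\pi$ is irreducible, $u\in U(H)$, and $E\subseteq H$ is a finite-dimensional subspace, then $\pi(g)|_E=u|_E$ for some $g\in U(A)$.

It has three immediate consequences.

*Transitivity.* The operator $uDu^*$ depends only on the restriction of $u$ to the range of $D$. So $\pi(U(A))$ is transitive on $O_\lambda$, and $\iota(O_\lambda)=\Omega_\lambda$.

*Irreducibility.* The group $\pi(U(A))$ is strongly dense in $U(H)$, and $\rho_\lambda$ is strongly continuous. So $\pi_\lambda$ is irreducible by Lemma 2. It is norm continuous because $\rho_\lambda$ and $\pi$ are.

*The map $\iota$ is isometric.* It is clearly contractive. Let $X\in\mathcal T$ have finite rank. Choose a unitary $u$ with $uX=|X|$, and $g\in U(A)$ with $\pi(g)=u$ on the range of $X$. Then $a=(g+g^*)/2$ has norm at most $1$, and
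$$\iota(X)(a)=\operatorname{Re}\operatorname{tr}(\pi(g)X)=\|X\|_1 .$$
Finite-rank operators are dense in $\mathcal T$, so $\iota$ is isometric.

By definition $\Phi(v)=\iota(X_v)$. Hence $\Phi(v_\lambda)=\psi_\lambda$, and Proposition 3 gives $I^{\mathbf n}_\lambda=\iota(C_\lambda)$. Part 2 is now Proposition 3 transported by the isometry $\iota$, together with $\|D\|_1=\|\lambda\|_1$. Taking the weak-\* closure of $I^{\mathbf n}_\lambda$ completes part 1.

For part 3, we close a cycle of implications.

- If $I^{\mathbf n}_\lambda=I^{\mathbf n}_\mu$, taking extreme points gives $\Omega_\lambda=\Omega_\mu$.
- If $\Omega_\lambda=\Omega_\mu$, then $O_\lambda=O_\mu$ because $\iota$ is injective. So $\lambda$ and $\mu$ have the same nonzero entries with multiplicity, that is, $W\lambda=W\mu$.
- If $W\lambda=W\mu$, both weights give the same space $V$, and a permutation of the basis sends $v_\lambda$ to $\pm v_\mu$. So $H_\lambda=H_\mu$ and $\pi_\lambda=\pi_\mu$.
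- Equivalent representations have equal momentum sets. ∎

Since $\mathcal T$ is the dual of $K(H)_{sa}$, the set $C_\lambda$ is also the norm-closed momentum set of $\rho_\lambda|_{U_\infty(H)}$. Part 3 therefore holds equally with these sets in place of $I_\lambda^{\mathbf n}$.

## 5. Proof of Theorem B

We may assume $\lambda\ne0$. Write $\psi=\psi_\lambda$. The set $I^{\mathbf n}_\lambda\cap\operatorname{Ext}I_\lambda$ is a $U(A)$-invariant subset of $\operatorname{Ext}I^{\mathbf n}_\lambda=\Omega_\lambda$. It therefore equals $\Omega_\lambda$ if $\psi$ is extreme in $I_\lambda$, and is empty otherwise.

**Part 1.** Choose $a\in A_{sa}$ with $\pi(a)=D$. For $Y\in O_\lambda$, the operator $D-Y$ has rank at most $2r$, and $\|Y\|_2=\|D\|_2$. Hence
$$\|D-Y\|_1^2\le2r\|D-Y\|_2^2=4r\operatorname{tr}\big((D-Y)D\big).$$
Thus every $f\in\Omega_\lambda$ satisfies
$$\|\psi-f\|^2\le4r\,(\psi-f)(a).$$
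This inequality defines a convex set, which is weak-\* closed because the dual norm is weak-\* lower semicontinuous. It therefore holds on all of $I_\lambda$. So $\psi$ is the unique maximizer of $f\mapsto f(a)$ on $I_\lambda$, and is extreme.

**Part 2.** The set $nS-mS$ is convex and weak-\* compact. It contains $\iota(Y)=\iota(Y_+)-\iota(Y_-)$ for every $Y\in O_\lambda$, so it contains $I_\lambda$.

For the reverse inclusion, fix $a\in A_{sa}$ and $\varepsilon>0$. Let $\alpha$ and $\beta$ be the maximum and minimum of the spectrum of $\pi(a)$. Every $f\in nS-mS$ satisfies $f(a)\le n\alpha-m\beta$.

The operators $(\pi(a)-\alpha+\varepsilon)_+$ and $(\beta+\varepsilon-\pi(a))_+$ are nonzero elements of $\pi(A)$, so they have infinite rank. We can thus successively choose orthonormal vectors $\xi_j$, $j\in\operatorname{supp}\lambda$, in the range of the first operator when $\lambda_j>0$ and of the second when $\lambda_j<0$. Then $Y=\sum_j\lambda_j\langle\cdot,\xi_j\rangle\xi_j$ lies in $O_\lambda$, and
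$$\iota(Y)(a)\ge n\alpha-m\beta-(n+m)\varepsilon .$$
By Hahn–Banach separation, $I_\lambda=nS-mS$.

Suppose $\lambda_j,\lambda_k>0$ with $j\ne k$, and put $Z=E_{jj}-E_{kk}$. The operators $D_+\pm Z$ are positive and have trace $n$. So $\iota(D\pm Z)$ are distinct points of $nS-mS$ with midpoint $\psi$, and $\psi$ is not extreme. Two negative entries are treated in the same way.

In the remaining case, $D_+$ and $D_-$ have rank at most one. Vector states of an irreducible representation are pure, so $\iota(D_\pm)$ are multiples of pure states. Suppose $\psi=\frac12(f_1+f_2)$, where $f_i=n\sigma_i-m\tau_i$ and $\sigma_i,\tau_i\in S$. Then
$$\psi=\iota(D_+)-\iota(D_-)=n\,\frac{\sigma_1+\sigma_2}{2}-m\,\frac{\tau_1+\tau_2}{2}.$$
A self-adjoint functional has exactly one expression as a difference of positive functionals whose norms add up to its norm (the Jordan decomposition, [Pe, Theorem 3.2.5]). Since $\|\psi\|=n+m$, the two expressions above agree term by term. Purity gives $n\sigma_i=\iota(D_+)$ and $m\tau_i=\iota(D_-)$. Hence $f_1=f_2=\psi$, and $\psi$ is extreme. ∎

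## 6. Complements

The following statements are classical facts about $U(H)$, transferred to $U(A)$ by Section 4. Neither was used above.

**Proposition 4.**

1. *Each $H^{\otimes p}\otimes\overline H^{\otimes q}$ is, under $U(A)$, an orthogonal sum of copies of representations $\pi_\lambda$. Every $\pi_\lambda$ occurs in such a space.*
2. *The orbit $O_\lambda$ is a strong Kähler manifold, homogeneous under $U(A)$. The representation $\pi_\lambda$ is realized by holomorphic sections of an equivariant line bundle over it.*

*Proof of 1.* We first recall why relations (3), for a unit vector $v$, determine the cyclic representation it generates. Order a finite set $F\subseteq J$ so that $\lambda$ is nonincreasing on it. By the Poincaré–Birkhoff–Witt theorem, every product of operators $\rho'(E_{jk})$, $j,k\in F$, is a combination of products in the order lower triangular, diagonal, upper triangular. The expectations of these products in $v$ are fixed by (3) and by taking adjoints. The exponential series then fixes $\langle\rho(u)v,v\rangle$ for $u\in U(\mathbb C^F)$. The union of these groups is norm dense in $U_\infty(H)$ and strongly dense in $U(H)$, which proves the claim.

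By strong density it suffices to decompose the tensor space under $U(H)$. By Zorn's lemma it suffices to find some $\rho_\lambda$ in each nonzero closed invariant subspace.

The tensor space has an orthonormal basis of weight vectors, with integer weights of $\ell^1$-norm at most $p+q$. The projection onto an invariant subspace preserves the weight spaces. So the subspace contains a unit weight vector $v$ whose weight $\lambda$ has the largest $\ell^2$-norm among its weights. If $j\ne k$ and $\lambda_j\ge\lambda_k$, then $\lambda+1_{\{j\}}-1_{\{k\}}$ has larger norm, so $\rho'(E_{jk})v=0$. Thus $v$ satisfies (3) and generates a copy of $\rho_\lambda$. Conversely, $H_\lambda\subseteq H^{\otimes n}\otimes\overline H^{\otimes m}$ by construction.

*Proof of 2.* Let $M$ be the $U(H)$-orbit of $[v_\lambda]$ in the projective space $\mathbb P(H_\lambda)$. A unitary commuting with $D$ multiplies each wedge in $v_\lambda$ by a determinant. Hence the smooth map $[v]\mapsto X_v$ restricts to an equivariant bijection $M\to O_\lambda$, and $U(A)$ is transitive on $M$. We show that $M$ is a complex submanifold. By homogeneity it is enough to work near $[v_\lambda]$.

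Let $P_s$ be the finitely many spectral projections of $D$. Let $\mathfrak m$ be the space of skew-adjoint $x$ with $P_sxP_s=0$ for all $s$. Its elements have rank at most $2r$, so the operator and Hilbert–Schmidt norms are equivalent on it. Put $\gamma(x)=[\rho(e^x)v_\lambda]$ for $x\in\mathfrak m$. Composing $\gamma$ with $[v]\mapsto X_v$ gives $x\mapsto e^xDe^{-x}$. Its derivative at $0$ satisfies $\|[x,D]\|_2\ge\|x\|_2$. So $d\gamma_0$ is bounded below, and $\gamma$ embeds a neighbourhood of $0$.

The image of this neighbourhood contains a neighbourhood of $[v_\lambda]$ in $M$. Indeed, if $Y\in O_\lambda$ is close to $D$, its spectral projections $Q_s$ are close to $P_s$, being fixed polynomials in $Y$. Then $b=\sum_sQ_sP_s$ is close to $1$ and $bD=Yb$. So $u=b|b|^{-1}$ is a unitary close to $1$ with $Y=uDu^*$. By the inverse function theorem, $u=e^xw$ with $x\in\mathfrak m$ small and $w$ a unitary commuting with $D$. Thus $Y=e^xDe^{-x}$.

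The elements of $\mathfrak m$ are the operators $Z-Z^*$ with $Z$ in the complex space $\mathfrak n=\sum_{s<t}P_sB(H)P_t$. Each $Z\in\mathfrak n$ is Hilbert–Schmidt, so (3) gives $\rho'(Z^*)v_\lambda=0$. The tangent space of $M$ at $[v_\lambda]$ is therefore $\rho'(\mathfrak n)v_\lambda$, a complex subspace. By homogeneity all tangent spaces are complex. Hence $M$ is a complex submanifold, and it inherits an invariant strong Kähler metric from the Fubini–Study metric.

Give $M$ the conjugate complex structure. The spaces of antilinear functionals on the lines $\mathbb Cv$, $[v]\in M$, then form an equivariant holomorphic line bundle. Each $\xi\in H_\lambda$ defines the holomorphic section $[v]\mapsto\langle\xi,\cdot\rangle|_{\mathbb Cv}$. This assignment is linear and equivariant, and it is injective because $v_\lambda$ is cyclic. ∎
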